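# Width cannot replace depth in convex networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that input convex neural networks (ICNNs) of bounded depth are not universal approximators of convex functions of two or more variables, whatever their width and activations. We exhibit a convex function, computed by an ordinary ReLU network with two hidden layers and $O(n)$ units, that ICNNs cannot approximate to inverse polynomial accuracy with fewer than $2^n/\mathrm{poly}(n)$ layers. In fixed dimension $k\ge2$, accuracy $\varepsilon$ requires depth $\varepsilon^{-(k-1)/2}$, up to logarithmic factors. For the stronger model that builds polytopes by Minkowski sums and convex hulls, we show that no bounded depth is dense in $\mathbb R^3$, and that the depth needed in $\mathbb R^n$ is $\Theta(n\log(1/\varepsilon))$ for all $n\ge4$.

## 1. Introduction

### The models

Let $\mathcal P_{n,0}$ be the set of points of $\mathbb R^n$. Let $\mathcal P_{n,d}$ consist of the finite Minkowski sums of polytopes $\operatorname{conv}(P_1\cup P_2)$ with $P_1,P_2\in\mathcal P_{n,d-1}$. This is the model of Bakaev, Brunck and Yehudayoff [3].

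Its counterpart for functions on $\mathbb R^k$ is defined in the same way. The class $\mathcal M_0$ consists of the affine functions, and $\mathcal M_d$ consists of the finite sums of functions $\max(g_1,g_2)$ with $g_1,g_2\in\mathcal M_{d-1}$. Write $h_P$ for the support function of $P$. If $P\in\mathcal P_{k+1,d}$, then $h_P(\cdot,1)\in\mathcal M_d$.

In an *ICNN* [1], each hidden unit applies a convex nondecreasing activation $\mathbb R\to\mathbb R$ to an affine function of the input plus a nonnegative combination of units in earlier layers. The output is an affine function plus a nonnegative combination of hidden units. The *depth* is the number of hidden layers. We place no bound on the width or the weights, and each unit may have its own activation.

### Previous results

Ordinary ReLU networks compute every continuous piecewise linear function with two hidden layers [7]. ICNNs approximate every convex Lipschitz function on a compact domain, but the construction uses one layer per affine piece [8]. The question is how much of this depth can be traded for width.

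The best lower bounds known to us are the following.

* **Approximation.** The $n$-simplex cannot be approximated in depth below $\lceil\log_2(n+1)\rceil$; sharp forms are proved in [3, 4]. ICNNs with one hidden layer are not universal in the plane [10, Appendix A]. These bounds are at most logarithmic in the dimension and do not grow with the accuracy.
* **Exact computation.** Cyclic polytopes in $\mathbb R^n$, $n\ge4$, have unbounded depth [14]. ReLU ICNNs need depth linear in $n$ for the maximum of $n$ numbers, and some convex ReLU networks with two hidden layers and size $O(L^2)$ have no ReLU ICNN of depth $L$ [2].
* **Size.** Extension complexity gives exponential lower bounds on the size of ICNNs [11]. These do not bound the depth when the width is unrestricted.

### New results

For $x\in\mathbb R^n$ and $y\in\mathbb R$, define
$$F_n(x,y)=\max\bigl\{\,y+\|x\|_1,\ \ \|x-\mathbf 1\|_1+\|x+\mathbf 1\|_1\,\bigr\}.$$
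This function is convex. An ordinary ReLU network with two hidden layers and $6n+4$ units computes it. So does an ICNN of depth $2^n+1$, which takes in the affine pieces of $y+\|x\|_1$ one at a time.

**Theorem 1 (exponential separation).** *Let $n\ge1$ and $k=n+1$. Every ICNN that is within $1/(1000k^3)$ of $F_n$ on $[-10k^4,10k^4]^k$ has depth at least $2^n/(250k^3)$.*

The accuracy remains inverse polynomial after rescaling to a 1-Lipschitz function on the unit cube.

Let $L_k(\varepsilon)$ be the least $L$ such that every convex 1-Lipschitz function on $\mathbb R^k$ is within $\varepsilon$, on $[-1,1]^k$, of an ICNN of depth $L$. One layer suffices when $k=1$.

**Theorem 2 (depth versus accuracy).** *For each $k\ge2$ there are $c_k,C_k>0$ such that, for all small $\varepsilon$,*
$$c_k\bigl(\varepsilon\log(1/\varepsilon)\bigr)^{-(k-1)/2}\le L_k(\varepsilon)\le C_k\,\varepsilon^{-k/2}.$$

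The next two theorems concern the stronger model of [3]. Let $X$ be the complete metric space of continuous convex functions on $[-1,1]^k$, with the uniform norm. For a closed ball $B\subset(-1,1)^k$, let $X_d(B)$ be the set of $f\in X$ that are uniform limits on $B$ of functions in $\mathcal M_d$.

**Theorem 3 (bounded depth is never universal).** *Let $k\ge2$. Every $X_d(B)$ is closed and nowhere dense in $X$. Consequently, $\mathcal P_{n,d}$ is not dense among convex bodies for any $n\ge3$ and any $d$. In particular, three-dimensional polytopes have unbounded depth.*

The dimension is optimal, since every polygon is a sum of triangles and segments and so has depth at most two.

Strongly convex polynomials are dense in $X$, so for every depth some such polynomial cannot be approximated. This also holds in every $L^p$, because convex functions that converge in $L^1$ on an open set converge locally uniformly.

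Let $D(n,\varepsilon)$ be the least $d$ such that every compact convex subset of the unit ball of $\mathbb R^n$ is within Hausdorff distance $\varepsilon$ of a member of $\mathcal P_{n,d}$.

**Theorem 4 (approximation depth of convex bodies).** *For $n\ge2$ and $0<\varepsilon\le1/8$,*
$$\frac{n-5}{4}\log_2\frac1{8\varepsilon}-\log_2(64n)\ \le\ D(n,\varepsilon)\ \le\ \frac n2\log_2\frac9\varepsilon+1.$$
*Moreover, $D(n,\varepsilon)=\Theta(n\log(1/\varepsilon))$ for all $n\ge4$ and $\varepsilon\le\varepsilon_0$. Here $\varepsilon_0>0$ and the implied constants are absolute.*

As in [3], we use inequalities that are linear in the function, so that sums of any length preserve them. The main new idea is to apply such an inequality at many small rigid singularities at once. We show that one ICNN unit can create at most $k+1$ of these singularities.

## 2. Preliminaries

Let $\mathcal I_0$ be the affine functions on $\mathbb R^k$. Let $\mathcal I_L$ consist of the finite sums of functions $g$ and $\max(g,\ell)$, where $g\in\mathcal I_{L-1}$ and $\ell$ is affine. Then $\mathcal I_L\subseteq\mathcal M_L$. Both classes are convex cones, closed under adding affine functions and under affine changes of variable.

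Every member of $\mathcal I_L$ is a ReLU ICNN of depth $L$, because $\max(g,\ell)=\ell+(g-\ell)_+$.

Conversely, on a compact interval, a convex nondecreasing activation is a uniform limit of functions $a+\sum_i c_i\max(s,s_i)$ with $c_i\ge0$. By induction on the layers, **every ICNN of depth $L$ is, on each compact set, a uniform limit of functions in $\mathcal I_L$.**

Our upper bounds follow from a classical argument [6, 9].

**Lemma 5.** *Let $f$ be convex and 1-Lipschitz on $\mathbb R^k$. On the ball of radius $r$ about the origin, $f$ is within $\varepsilon$ of the maximum of at most $(1+(r+1)/\sqrt\varepsilon)^k$ supporting affine functions.*

*Proof.* Consider the pairs $(x,\xi)$ with $|x|\le r$ and $\xi\in\partial f(x)$. Choose a maximal family whose sums $x+\xi$ are $2\sqrt\varepsilon$-separated. Comparing volumes gives the stated bound on its size.

For any pair $(x,\xi)$, some chosen pair $(x',\xi')$ satisfies
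$$f(x)-f(x')-\langle\xi',x-x'\rangle\le\langle\xi-\xi',x-x'\rangle\le\tfrac14|(x+\xi)-(x'+\xi')|^2\le\varepsilon.\qquad\square$$

A maximum of $N$ affine functions lies in $\mathcal I_{N-1}$. This gives the upper bound in Theorem 2.

For $f=h_K$ and $r=1$, the supporting functions are linear and correspond to points of $K$. The convex hull of $N$ points has depth at most $\lceil\log_2N\rceil$. This gives the upper bound in Theorem 4.

## 3. Counting corners: Theorems 1 and 2

Fix $k\ge2$. Let $e_1,\dots,e_k$ be the standard basis, and put $e_0=0$. The index $c$ always ranges over $1,\dots,k-1$. Define
$$\phi(u)=\max\Bigl\{u_k,\ \sum_c (u_c)_+\Bigr\},$$
the support function of a pyramid over a cube. We say that $F$ *has a corner at $z$* if $F(z+u)-\phi(u)$ is an affine function of $u\in[-1,1]^k$.

**Proposition 6.** *Let $Z\subset[-\rho+1,\rho-1]^k$ consist of $m$ points at pairwise $\ell_\infty$-distance at least $8$. Suppose $F$ has a corner at each point of $Z$ and is $M$-Lipschitz for the $\ell_\infty$ norm, where $M\ge1$. Put $H=8k\rho(1+\ln m)$. If an ICNN of depth $L$ is within $1/(500k^3)$ of $F$ on $[-H,H]^k$, then*
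$$L\ge \frac{m}{250k^2M}.$$

### 3.1. A linear test for a corner

Put $b_c=e_c+e_k$, and define
$$
\begin{aligned}
U_0&=\{0,-e_1,\dots,-e_k\},\\
U_c&=(U_0\setminus\{-e_c\})\cup\{b_c\},\\
U_k&=(U_0\setminus\{-e_k\})\cup\{b_1,\dots,b_{k-1}\}.
\end{aligned}
$$
Let $p_i$ be the average of the points of $U_i$. Then $\|p_i\|_\infty\le1/2$ and $\sum_i|U_i|\le3k^2$. Define three linear functionals:
$$
\begin{aligned}
t(f)&=f(b_1)+f(-e_1)+f(-e_k)-3f(0),\\
E(f)&=\sum_{i=0}^k\sum_{u\in U_i}\bigl(f(u)-f(p_i)\bigr),\\
\Lambda(f)&=t(f)-40k\,E(f).
\end{aligned}
$$
A subscript $z$ means that the functional is applied to $f(z+\cdot)$. All three vanish on affine functions. For convex $f$, each inner sum in $E(f)$ is nonnegative.

We have $\phi\ge\langle e_i,\cdot\rangle$, with equality on $U_i$ and hence on its convex hull. Thus $E(\phi)=0$ and $\Lambda(\phi)=t(\phi)=1$. Adding the absolute values of the coefficients gives
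$$|\Lambda(h)|\le250k^3\sup_{[-1,1]^k}|h|.\tag{1}$$

If $h\ge0$ and $h(p_i)=0$ for every $i$, then $E(h)\ge0$ and $t(h)\le E(h)$. Hence $\Lambda(h)\le0$. Taking $h=f-g$, we obtain
$$g\le f\ \text{ and }\ g(p_i)=f(p_i)\text{ for all }i\quad\Longrightarrow\quad\Lambda(f)\le\Lambda(g).\tag{2}$$

**Lemma 7.** *Let $f$ be convex with $\Lambda(f)>0$. Then $t=t(f)>0$, and all subgradients $\xi^i\in\partial f(p_i)$ and $\xi^j\in\partial f(p_j)$ satisfy*
$$\|\xi^j-\xi^i-t(e_j-e_i)\|_1\le t/5.$$

*Proof.* Write $E=E(f)$, so that $0\le E<t/(40k)$. Subtract an affine function to make $f$ vanish on $U_0$. Then $t=f(b_1)$.

Let $\ell$ be a supporting affine function at $p_i$, with gradient $\xi$. The numbers $(f-\ell)(u)$ for $u\in U_i$ are nonnegative, and their sum is at most $E$. Comparing the values at $u$ and at $0$ gives
$$|f(u)-\langle\xi,u\rangle|\le E\qquad(u\in U_i).$$
In particular, $|\xi_j|\le E$ for every coordinate $j\ne i$.

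If $i=k$, taking $u=b_c$ gives $|\xi_k-f(b_c)|\le2E$ for all $c$. Therefore $|\xi_k-t|\le2E$, and $|f(b_c)-t|\le4E$ for all $c$.

If $i=c$, taking $u=b_c$ gives $|\xi_c-f(b_c)|\le2E$, so $|\xi_c-t|\le6E$.

In every case, including $i=0$,
$$\|\xi-te_i\|_1\le(k+5)E\le4kE\le t/10.$$
The triangle inequality finishes the proof. $\square$

**Lemma 8.** *Let $f$ be convex on $\mathbb R^k$, let $\ell\le f$ be affine, and let $Z$ be as in Proposition 6. At most $k+1$ points $z\in Z$ satisfy both $\Lambda_z(f)>0$ and $\ell(z+p_i)=f(z+p_i)$ for some $i$.*

*Proof.* Otherwise two distinct such points $z,z'$ have the same index $i$. Then $\nabla\ell$ is a subgradient at both $z+p_i$ and $z'+p_i$. Put $v=z-z'$.

For $0\le j\le k$, choose $\xi^j\in\partial f(z+p_j)$. Monotonicity of subgradients gives
$$\langle\xi^j-\nabla\ell,\ v+p_j-p_i\rangle\ge0.$$
By Lemma 7 at $z$,
$$\langle e_j-e_i,\ v+p_j-p_i\rangle\ge-\tfrac15\|v+p_j-p_i\|_\infty.$$
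Since $\|p_j-p_i\|_\infty\le1$, it follows that $\langle e_j-e_i,v\rangle\ge-(\|v\|_\infty+11)/5$. Exchanging $z$ and $z'$ gives the same bound for $-v$. Hence
$$|\langle e_j-e_i,v\rangle|\le(\|v\|_\infty+11)/5\qquad(0\le j\le k).$$
Writing $e_j=(e_j-e_i)-(e_0-e_i)$, we get $\|v\|_\infty\le\frac25(\|v\|_\infty+11)$. Thus $\|v\|_\infty\le22/3<8$, a contradiction. $\square$

### 3.2. A normalization that survives every layer

We need a linear measure of the size of $f$ that does not grow when we pass from $\max(g,\ell)$ to $g$. This takes care, because $g$ may lie far below $\ell$.

Put $\kappa=1/(1+\ln m)$ and $R=2\rho/\kappa$, so that $H=4kR$. The simplex
$$S=\Bigl\{x:\ x_j\ge-2R\text{ for all }j,\ \ \sum_j(x_j+2R)\le4kR\Bigr\}$$
contains $[-2R,2R]^k$, lies in $[-H,H]^k$, and has $\ell_\infty$-diameter $4kR$.

For convex $f$, let $\bar f$ be the affine function that agrees with $f$ at the vertices of $S$. Put $w_f=\bar f-f$. This function is concave, is nonnegative on $S$, and depends linearly on $f$.

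If $x\in[-\rho,\rho]^k$, then $x+[-R,R]^k\subset S$. Every supergradient of $w_f$ at $x$ therefore has $\ell_1$ norm at most $w_f(x)/R$. Hence, for $x,y\in[-\rho,\rho]^k$,
$$w_f(y)\le\Bigl(1+\frac{\|y-x\|_\infty}{R}\Bigr)w_f(x)\le(1+\kappa)w_f(x).\tag{3}$$

For nonempty $A\subseteq Z$, define
$$W_A(f)=\frac1{|A|}\sum_{z\in A}w_f(z+p_0),\qquad V_A(f)=W_A(f)\prod_{j=1}^{|A|-1}\Bigl(1+\frac\kappa j\Bigr).$$
Put $V_\emptyset=0$. The choice of $\kappa$ ensures that $W_A\le V_A\le eW_A$. For convex $f$ and $g$, the following three properties hold.

**(a)** *If $A'\subseteq A$, then $V_{A'}(f)\le V_A(f)$.*

By (3), each term in the average $W_A$ is at least $(1-\kappa)W_A$. If $|A|\ge2$, deleting one term therefore multiplies the average by at most $1+\kappa/(|A|-1)$. This is exactly the factor removed from the product.

**(b)** *If $g\le f$ and $g(z+p_0)=f(z+p_0)$ for all $z\in A$, then $V_A(g)\le V_A(f)$.*

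This holds because $\bar g\le\bar f$ on $S$.

**(c)** *If $z\in A$, then $\Lambda_z(f)\le6V_A(f)/R$.*

Let $u$ range over $b_1,-e_1,-e_k$. By (3) and $\kappa\le1$,
$$\Lambda_z(f)\le t_z(f)=\sum_u\bigl(w_f(z)-w_f(z+u)\bigr)\le\frac1R\sum_uw_f(z+u)\le\frac{6W_A(f)}R.$$

### 3.3. Proof of Proposition 6

We claim that for every $f\in\mathcal I_L$ and every $A\subseteq Z$,
$$\sum_{z\in A}\Lambda_z(f)\le\frac{6(k+1)L}{R}\,V_A(f).\tag{4}$$

We use induction on $L$. Both sides vanish when $L=0$. Both sides are linear in $f$, and $V_A(f)\ge0$. It therefore suffices to treat $f=\max(g,\ell)$ with $g\in\mathcal I_{L-1}$ and $\ell$ affine.

Among the points $z\in A$ with $\Lambda_z(f)>0$, let $A''$ contain those for which $f=\ell$ at some $z+p_i$. Let $A'$ contain the others.

By Lemma 8, $|A''|\le k+1$. By (c), these points contribute at most $6(k+1)V_A(f)/R$.

For $z\in A'$, we have $g=f$ at every $z+p_i$. Applying (2), the induction hypothesis, and then (b) and (a), we get
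$$\sum_{z\in A'}\Lambda_z(f)\le\sum_{z\in A'}\Lambda_z(g)\le\frac{6(k+1)(L-1)}R V_{A'}(g)\le\frac{6(k+1)(L-1)}R V_A(f).$$
Adding the two contributions proves (4).

Inequality (4) involves only finitely many values of $f$, so it passes to limits. By Section 2, it holds for every ICNN of depth $L$.

Now let $f$ be the ICNN in the proposition. By (1), $\Lambda_z(f)\ge1/2$ for all $z\in Z$. Also, on $S$,
$$w_f\le\max_Sf-\min_Sf\le4kRM+1\le5kRM.$$
Taking $A=Z$ in (4) gives
$$m/2\le30e\,k(k+1)ML\le125k^2ML.\qquad\square$$

### 3.4. Proof of Theorem 1

The identity $|s-1|+|s+1|=|s|+1+\bigl||s|-1\bigr|$ gives
$$F_n(x,y)=\|x\|_1+n+\max\Bigl\{y-n,\ \sum_c\bigl||x_c|-1\bigr|\Bigr\}.$$
For $x=(x',x_k)\in\mathbb R^k$, put
$$
\begin{aligned}
F(x)&=2F_n\Bigl(\frac{x'}4,\ n+\frac{2x_k-\sum_cx_c}{4}\Bigr)\\
&=\tfrac12\|x'\|_1+2n+\tfrac12\max\Bigl\{2x_k-\sum_cx_c,\ \sum_c\bigl||x_c|-4\bigr|\Bigr\}.
\end{aligned}
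$$
Let $Z$ consist of the $2^n$ points with $z'\in\{-4,4\}^n$ and $z_k=\frac12\sum_cz_c$. For $z\in Z$ and $\|u\|_\infty\le1$, the function $F(z+u)$ is an affine function of $u$ plus
$$\tfrac12\max\Bigl\{2u_k-\sum_cu_c,\ \sum_c|u_c|\Bigr\}=\phi(u)-\tfrac12\sum_cu_c.$$
So $F$ has a corner at each point of $Z$.

Apply Proposition 6 with $m=2^n$, $\rho=3k$ and $M=k$. Then $H\le24k^3$, and the change of variables maps $[-H,H]^k$ into $[-10k^4,10k^4]^k$. An ICNN within $1/(1000k^3)$ of $F_n$ thus gives one of the same depth within $1/(500k^3)$ of $F$. Its depth is at least $2^n/(250k^3)$. $\square$

### 3.5. Proof of the lower bound in Theorem 2

For an integer $q\ge2$, define convex functions
$$\alpha(s)=2\sum_{j=0}^{q-1}(s-8j-2)_+,\qquad \beta(s)=\sum_{j=0}^{q-1}\bigl[(s-8j)_++(s-8j-4)_+\bigr].$$
On each interval $[8j-1,8j+2]$ with $0\le j<q$, the function $\alpha$ is affine and $\beta(s)-\alpha(s)=(s-8j)_+$. Therefore the convex function
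$$F(x)=\max\Bigl\{\sum_c\alpha(x_c)+\beta(x_k+1)-1,\ \ \sum_c\beta(x_c)+\alpha(x_k+1)\Bigr\}$$
has a corner at each point of $Z=\{0,8,\dots,8(q-1)\}^k$.

Apply Proposition 6 with $m=q^k$, $\rho=8q$ and $M=2kq$. The function $F(Hx)/(MH)$ is 1-Lipschitz. Approximating it on $[-1,1]^k$ within
$$\frac1{500k^3MH}=\Theta_k\Bigl(\frac1{q^2\log q}\Bigr)$$
requires depth at least $q^{k-1}/(500k^3)$. Choose the largest $q$ for which this accuracy is at least $\varepsilon$. $\square$

## 4. Proof of Theorem 3

We localize Shephard's arguments about indecomposable polytopes [13] and combine them with Baire's theorem. Write $\frac12B$ for the ball concentric with $B$ and of half the radius.

**Lemma 9.** *Fix $B$ and $d\ge1$. There is a dense set of $P\in X$ with the following property. If $P\in X_d(B)$, then $P$ is a uniform limit on $\frac12B$ of functions $\max(g_1,g_2)$ with $g_1,g_2\in\mathcal M_{d-1}$.*

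*Proof.* **The dense set.** Given $f\in X$ and a small $\eta>0$, approximate $f+\eta|x|^2$ very closely by a maximum $P$ of finitely many affine functions $P_i$. Perturb them so that any $k+1$ have affinely independent gradients and no $k+2$ agree at a point.

The nonempty sets $C_i=\{P=P_i\}$ are the *cells*. By strong convexity, a close enough approximation makes the intersection of each cell with the cube arbitrarily small in diameter. Call a cell *inner* if it meets $\frac12B$. We may assume that all inner cells, and all cells touching them, lie in $B$. We may also assume that $P$ is not affine on any diameter of $\frac12B$.

**Rigidity.** Assign an affine function $\ell_i$ to each cell contained in $B$, and suppose these functions agree at common vertices. We claim that $\ell_i=\lambda P_i+a$ for all inner cells, for a single number $\lambda$ and a single affine function $a$.

At a vertex of an inner cell, exactly $k+1$ cells meet, and any two of them share a facet. Hence $\ell_i-\ell_j=\lambda_{ij}(P_i-P_j)$ for these cells. Sum this relation around any three of them. Affine independence of the gradients shows that the three coefficients are equal. So all the $\lambda_{ij}$ at this vertex have the same value.

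An edge lies in $k\ge2$ cells, so its two endpoints have the same value. The graph of each inner cell is connected, intersecting cells share a vertex, and $\frac12B$ is connected. Thus the value $\lambda$ is the same at all vertices of inner cells. The function $\ell_i-\lambda P_i$ is then the same for all inner cells, which proves the claim.

**A quantitative form.** Let $o_i$ be the average of the vertices of $C_i$. For convex $h$, put
$$\mathcal E(h)=\sum_{C_i\subset B}\ \sum_{v\text{ vertex of }C_i}\bigl(h(v)-h(o_i)\bigr)\ge0.$$
If $\ell_i$ supports $h$ at $o_i$, then $0\le h-\ell_i\le\mathcal E(h)$ at the vertices of $C_i$, and hence on all of $C_i$.

These $\ell_i$ satisfy the agreement equations up to an error $\mathcal E(h)$. The equations form a fixed finite linear system, so the tuple $(\ell_i)$ is within $O(\mathcal E(h))$ of an exact solution. By rigidity, $h=\lambda P+a+O(\mathcal E(h))$ on $\frac12B$.

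Let $\tau$ be the second difference along a diameter of $\frac12B$, scaled so that $\tau(P)=1$. It is nonnegative on convex functions, and $\tau(h)=\lambda+O(\mathcal E(h))$. Thus every convex $h$ has an affine function $a$ with
$$\sup_{\frac12B}|h-\tau(h)P-a|\le C\,\mathcal E(h),\tag{5}$$
where $C$ does not depend on $h$.

**Choosing a summand.** Suppose $f_\nu\in\mathcal M_d$ converges to $P$ on $B$. Then $\mathcal E(f_\nu)\to0$ and $\tau(f_\nu)\to1$. Both functionals are additive and nonnegative on convex functions. So, for large $\nu$, one of the maxima $h_\nu$ in the sum defining $f_\nu$ satisfies
$$\tau(h_\nu)>0,\qquad \frac{\mathcal E(h_\nu)}{\tau(h_\nu)}\le\frac{\mathcal E(f_\nu)}{\tau(f_\nu)}\longrightarrow0.$$
By (5), the functions $(h_\nu-a_\nu)/\tau(h_\nu)$ converge uniformly to $P$ on $\frac12B$, for suitable affine $a_\nu$. Each is a maximum of two members of $\mathcal M_{d-1}$. $\square$

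*Proof of Theorem 3.* The set $X_d(B)$ is clearly closed. We show that it has empty interior by induction on $d$, for all balls simultaneously. For $d=0$, it suffices to add a small multiple of $|x|^2$.

Suppose $d\ge1$ and $X_d(B)$ contains a nonempty open set $O$. By Lemma 9 and density, every $f\in O$ is a uniform limit on $\frac12B$ of functions $\max(g_{1,\nu},g_{2,\nu})$ with $g_{i,\nu}\in\mathcal M_{d-1}$.

Consider any sequence of convex functions that is uniformly bounded above on an open ball. Either it tends pointwise to $-\infty$, or some subsequence is bounded at one point. In the second case, convexity makes that subsequence locally bounded, so a further subsequence converges locally uniformly.

After passing to subsequences, we therefore have $f=\max(g_1,g_2)$ in the interior of $\frac12B$. Here each $g_i$ is either identically $-\infty$ or a locally uniform limit of members of $\mathcal M_{d-1}$.

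Either $f=g_1$ throughout, or $f=g_2$ on the nonempty open set $\{f>g_1\}$. In both cases $f\in X_{d-1}(B')$ for some ball $B'$ with rational center and radius. Thus countably many nowhere dense sets cover $O$, contradicting Baire's theorem.

Finally, every finite maximum of affine functions equals $h_K(\cdot,1)$ for some polytope $K\subset\mathbb R^{k+1}$, and such maxima are dense in $X$. If $\mathcal P_{k+1,d}$ were dense among convex bodies, then $X_d(B)$ would equal $X$. $\square$

## 5. Proof of the lower bounds in Theorem 4

### 5.1. High dimensions

We use a layerwise Rademacher estimate of the kind developed for networks with bounded weights [5]. No bound on the weights is needed here, because mean width controls all intermediate polytopes.

Let $\omega(P)$ be the average of $h_P$ over the unit sphere. It is Minkowski linear, monotone and translation invariant. The average of $|\langle e_1,u\rangle|$ over the sphere is at least $1/n$, so $\operatorname{diam}P\le2n\,\omega(P)$. Put
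$$\mathcal F_d=\{P\in\mathcal P_{n,d}:\ 0\in P,\ \omega(P)\le1\}.$$
For unit vectors $u_1,\dots,u_m$ and independent uniform signs $\sigma_i$, define
$$r_d=\mathbb E\sup_{P\in\mathcal F_d}\sum_i\sigma_ih_P(u_i).$$

Let $d\ge1$. The summands of a polytope $P\in\mathcal F_d$ can be translated so that each contains $0$. Hence $P$ is a Minkowski convex combination of polytopes $Q=\operatorname{conv}(Q_1\cup Q_2)$ with $0\in Q$, $\omega(Q)\le1$ and $Q_j\in\mathcal P_{n,d-1}$. The supremum may therefore be restricted to such $Q$.

Each $Q_j$ is a translate of a member of $\mathcal F_{d-1}$ by a vector of length at most $2n$. Allowing these translations increases $r_{d-1}$ by at most $2n\,\mathbb E|\sum_i\sigma_iu_i|\le2n\sqrt m$.

The contraction inequality [12, Lemma 26.9] implies that every bounded $T\subset\mathbb R^m$ satisfies
$$\mathbb E\sup_{a\in T}\sum_i\sigma_i|a_i|\le\mathbb E\sup_{a\in T}\sum_i\sigma_ia_i.$$
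Together with $\max(a,b)=\frac12(a+b+|a-b|)$, this gives $r_d\le2(r_{d-1}+2n\sqrt m)$. Since $r_0=0$,
$$r_d\le4n\,2^d\sqrt m.\tag{6}$$

Now put $\delta=\sqrt{8\varepsilon}$, and let the $u_i$ form a maximal $\delta$-separated subset of the sphere. By monotonicity of the surface area of convex bodies, a ball of radius $\delta$ contains at most a fraction $\delta^{n-1}$ of the sphere. Hence $m\ge\delta^{-(n-1)}$.

Let $K_\sigma$ be the convex hull of the centered ball of radius $1-4\varepsilon$ and the points $u_i$ with $\sigma_i=1$. Since $\langle u_i,u_j\rangle\le1-4\varepsilon$ for $i\ne j$,
$$h_{K_\sigma}(u_i)=1-2\varepsilon+2\varepsilon\sigma_i.$$
Suppose every $K_\sigma$ is within $\varepsilon$ of some $P_\sigma\in\mathcal P_{n,d}$. Then $0<h_{P_\sigma}\le2$ on the sphere, so $\frac12P_\sigma\in\mathcal F_d$. By (6),
$$\varepsilon m\le\mathbb E\sum_i\sigma_ih_{P_\sigma}(u_i)\le8n\,2^d\sqrt m.$$
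Thus $2^d\ge(8\varepsilon)^{-(n-5)/4}/(64n)$, which is the explicit lower bound. It gives $D(n,\varepsilon)=\Omega(n\log(1/\varepsilon))$ for $n\ge6$ and $\varepsilon\le\varepsilon_0$.

### 5.2. Dimensions four and five

Orthogonal projection shows that $D(5,\varepsilon)\ge D(4,\varepsilon)$. In dimension four we prove a stable version of Valerdi's theorem on cyclic polytopes [14]. All implied constants below are absolute.

Let $d\ge1$ and $N=2^d+1$. For $1\le i\le N$, put $s_i=i/N$ and $v_i=(s_i,s_i^2,s_i^3,s_i^4)$. Let $K=\operatorname{conv}\{v_i\}\subset[0,1]^4$.

For $i\ne j$, let $u_{ij}$ be the vector of nonconstant coefficients of $-(s-s_i)^2(s-s_j)^2$. Then
$$\langle u_{ij},v_i\rangle=\langle u_{ij},v_j\rangle\ge\langle u_{ij},v_l\rangle+N^{-4}\qquad(l\ne i,j).$$
Let $U_{ij}=U_{ji}$ consist of $u_{ij}$ and the three vectors $u_{ij}+\frac12N^{-4}y$, where $y$ ranges over an orthonormal basis of $(v_i-v_j)^\perp$. Each of these four directions is maximized over $K$ at both $v_i$ and $v_j$. Define
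$$u_i=\sum_{j\ne i}\sum_{u\in U_{ij}}u,\qquad E_i(Q)=\sum_{j\ne i}\sum_{u\in U_{ij}}h_Q(u)-h_Q(u_i),\qquad E_A=\sum_{i\in A}E_i.$$
The functionals $E_i$ are nonnegative and Minkowski additive, and they vanish on $K$.

A *marking* of a polytope $Q$ is a choice of points $x_i\in Q$ maximizing $\langle u_i,\cdot\rangle$. Given a marking, put
$$\lambda_{ij}=\frac{\langle x_i-x_j,\ v_i-v_j\rangle}{|v_i-v_j|^2}.$$
For $u\in U_{ij}$, we have $0\le h_Q(u)-\langle u,x_i\rangle\le E_i(Q)$, and likewise for $j$. So for $i,j\in A$ we have $|\langle u,x_i-x_j\rangle|\le E_A(Q)$, which gives
$$x_i-x_j=\lambda_{ij}(v_i-v_j)+O(N^4E_A(Q)).$$
Summing around a triangle $i,j,l\in A$ yields
$$(\lambda_{ij}-\lambda_{il})(v_i-v_j)+(\lambda_{jl}-\lambda_{il})(v_j-v_l)=O(N^4E_A(Q)).$$
The first two coordinates of $v_i-v_j$ and $v_j-v_l$ have determinant at least $N^{-3}$ in absolute value. Hence $\lambda_{ij}-\lambda_{il}=O(N^7E_A(Q))$. Using this at most twice, we find an absolute constant $C_0$ such that any two pairs in $A$ satisfy
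$$|\lambda_{ij}-\lambda_{i'j'}|\le C_0N^7E_A(Q).\tag{7}$$

We claim that if $Q\in\mathcal P_{4,r}$ and $|A|>2^r$, then every marking satisfies
$$\lambda_{ij}\le rC_0N^7E_A(Q)\qquad(i,j\in A,\ i\ne j).\tag{8}$$

This is trivial for $r=0$. It is preserved by Minkowski sums, since a marking of a sum is a sum of markings.

It remains to treat $Q=\operatorname{conv}(Q_1\cup Q_2)$ with $Q_1,Q_2\in\mathcal P_{4,r-1}$. Since $\lambda_{ij}$ is linear in the marking, we may assume that every $x_i$ is a vertex of $Q$. Then one of the two polytopes, say $Q_1$, contains $x_i$ for all $i$ in some set $A'\subseteq A$ with $|A'|>2^{r-1}$. For these indices, $E_i(Q_1)\le E_i(Q)$. Apply the induction hypothesis to $Q_1$ and a pair in $A'$, and then apply (7). This proves (8).

Finally, let $Q\in\mathcal P_{4,d}$ be within $\varepsilon$ of $K$. Then $\sum_iE_i(Q)=O(N^2\varepsilon)$, so (8) gives $\lambda_{1N}\le O(dN^9\varepsilon)$.

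On the other hand, $\langle u_i,v_i-v_l\rangle\ge N^{-4}$ for $l\ne i$. Since $\operatorname{diam}K\le2$, it follows that
$$\langle u_i,v_i-x\rangle\ge\tfrac12N^{-4}|v_i-x|\qquad(x\in K).$$
Take $x\in K$ within $\varepsilon$ of $x_i$. The left side is then at most $2\varepsilon|u_i|=O(N\varepsilon)$. Hence $|x_i-v_i|=O(N^5\varepsilon)$, and so $\lambda_{1N}\ge1-O(N^5\varepsilon)$.

The two estimates force $\varepsilon=\Omega(2^{-10d})$. Since $K/2$ lies in the unit ball,
$$D(4,\varepsilon)\ge\tfrac1{10}\log_2(1/\varepsilon)-O(1).$$
This completes the proof of Theorem 4. $\square$

## 6. What remains open

Theorem 1 is optimal up to a polynomial factor, and Theorem 4 is optimal up to a constant factor. Theorem 2 leaves the exponent between $(k-1)/2$ and $k/2$. In dimension three we have proved that $D(3,\varepsilon)\to\infty$, but we have not determined the rate.
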